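\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\ord}{ord}
\allowdisplaybreaks
\title{Infinite log-concavity of the Gaussian binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the column $\bigl(\gauss{n+k}{k}_q\bigr)_{n\ge0}$ of the
$q$-Pascal triangle is infinitely log-concave for every $k\ge0$ and every
real $q>0$. This establishes the numerical form of a conjecture of McNamara
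and Sagan, and extends the theorem of Br\"and\'en and Chasse for $q=1$.
More generally, $\bigl(\gauss{un+k}{k}_q\bigr)_{n\ge0}$ is infinitely
log-concave for all $q>0$ if and only if $k\le1$ or $k\ge2u$.
The conjecture itself asks that the iterates have nonnegative coefficients
in $q$. We prove this only in part, namely for all but finitely many entries
of each iterate. The main step shows that the log-concavity operator
preserves a class of rational functions whose poles form a geometric
progression and whose zeros are negative and well separated.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 05A20; Secondary 05A30, 26C10.

\smallskip
\noindent\textbf{Keywords.}
Gaussian binomial coefficients, infinite log-concavity, P\'olya frequency
sequences, interlacing, logarithmic mesh.

\section{Introduction}

The Gaussian binomial coefficient
\[
 \gauss{n+k}{k}_q=\frac{(q^{n+1};q)_k}{(q;q)_k},
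 \qquad (z;q)_k=\prod_{i=0}^{k-1}(1-q^iz),
\]
enumerates by size the partitions that fit in a $k\times n$ rectangle.
For fixed $k$, these polynomials form a column of the $q$-Pascal triangle,
with generating function
\begin{equation}\label{eq:column}
 \sum_{n\ge0}\gauss{n+k}{k}_qz^n=\frac1{(z;q)_{k+1}}.
\end{equation}
Given a sequence $\mathbf a=(a_n)_{n\ge0}$, put $a_n=0$ for $n<0$ and
\[
 (\LL\mathbf a)_n=a_n^2-a_{n-1}a_{n+1}.
\]
We let $\LL$ act on power series through their coefficients. Following Boros
and Moll \cite[p.~157]{BM}, a real sequence is called infinitely log-concave
if $\LL^r\mathbf a$ is nonnegative for all $r\ge0$. A sequence of polynomials
in $q$ is called infinitely $q$-log-concave if every entry of every iterate
has nonnegative coefficients.

Br\"and\'en \cite{Branden} proved that $\LL$ preserves the class of
real-rooted polynomials with nonnegative coefficients. By the $q$-binomial
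theorem, the rows $\bigl(q^{j(j-1)/2}\gauss nj_q\bigr)_{j\ge0}$ are therefore
infinitely log-concave for each $q>0$. The columns are infinite sequences and
fall outside this theorem. McNamara and Sagan conjectured that the columns of
the ordinary Pascal triangle are infinitely log-concave
\cite[Conjecture~4.1]{MS}, and that the columns \eqref{eq:column} are
infinitely $q$-log-concave \cite[Conjecture~5.3]{MS}. Their
Conjecture~5.5(b), on quantum binomial coefficients, is equivalent to the
latter.

Br\"and\'en and Chasse \cite{BC} proved the conjecture for the ordinary
triangle. Much less is known about the $q$-analogue. Ordinary
$q$-log-concavity of Gaussian coefficients was studied by Butler
\cite{Butler}, Krattenthaler \cite{Kratt}, and Sagan \cite{Sagan}. The first
iterate of a column consists of $q$-Narayana numbers, up to powers of $q$,
and Chen, Wang, and Yang \cite{CWY} proved their $q$-log-concavity. McNamara
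and Sagan treated the columns $k\le2$ \cite[Proposition~5.4]{MS}. They also
showed that the first three iterates of the complete homogeneous symmetric
functions are Schur positive, but that the fourth is not even monomial
positive \cite[Theorem~6.4]{MS}. Specialization thus covers three iterates.
For $k\ge3$ and real $q\ne1$, even the nonnegativity of the values of all the
iterates appears to have been open.

The known criteria do not decide this question. Recall that $\mathbf a$ is a
P\'olya frequency (PF) sequence if all minors of $(a_{j-i})_{i,j\ge0}$ are
nonnegative. Every finite product of factors $1+xz$ and $(1-xz)^{-1}$ with
$x>0$ generates such a sequence \cite{ASW}. Br\"and\'en and Chasse showed that
$\LL$ preserves the PF sequences interpolated by a polynomial in $n$ that
vanishes at $-1$ and $-2$. They also found PF sequences with two distinct
poles that are not infinitely log-concave. Liu and Mao \cite{LM} and Xie,
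Zhang, and Zhang \cite{XZZ} recently proved infinite log-concavity by
holomorphic estimates for several sequences in which
$\log(a_n^2/a_{n-1}a_{n+1})$ decays like a power of $n$. In a Gaussian column
with $q\ne1$, this quantity decays exponentially.

We find a class that contains the Gaussian columns and is preserved by $\LL$.
For $0<q<1$, call $f(z)$ \emph{$q$-admissible of type $(m,d)$} if
\begin{equation}\label{eq:admissible}
 f(z)=\frac{(1+x_1z)\cdots(1+x_mz)}{(z;q)_{d+1}},
 \qquad 0\le m\le d-2,
\end{equation}
where the $x_i$ are positive and $x_{i+1}<qx_i$ for $1\le i<m$. The last
condition says that the numerator has logarithmic mesh greater than $1/q$.
Linear operators preserving this condition were studied by Katkova, Shapiro,
and Vishnyakova \cite{KSV}, Lamprecht \cite{Lamprecht}, and Leake and Ryder
\cite{LR}.

\begin{theorem}\label{thm:main}
Let $0<q<1$. If $f(z)$ is $q$-admissible of type $(m,d)$, then
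$(\LL f)(z/q)$ is $q$-admissible of type $(m+d-2,\,2d-2)$.
\end{theorem}

Without separation of the zeros, $\LL f$ need not generate a PF sequence.
Indeed, $(1+z/10)^3/(z;q)_6$ tends to $(1+z/10)^3/(1-z)$ as $q\to0$, and the
image of this limit under $\LL$ is not PF \cite[Section~1]{BC}.

Iterating Theorem~\ref{thm:main} proves the numerical form of the conjecture
of McNamara and Sagan.

\begin{corollary}\label{cor:columns}
For every real $q>0$ and every integer $k\ge0$, the sequence
$\bigl(\gauss{n+k}{k}_q\bigr)_{n\ge0}$ is infinitely log-concave, and all its
iterates are PF sequences. The same holds for the Schur function values
$\bigl(s_\lambda(1,q,\ldots,q^{n+l-1})\bigr)_{n\ge0}$, where $\lambda$ is any
partition with $l\ge1$ parts.
\end{corollary}

For rectangular $\lambda$ and $q=1$, the second sequence is a column of a
Hoggatt triangle, a case treated by Mao and Shi \cite{MaoShi}.

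McNamara and Sagan \cite[Section~5]{MS} also examined the sequences formed by
every $u$th entry of a column, and left their behavior undetermined. They
found that infinite $q$-log-concavity can fail at the fourth iterate when
$k=2$ and at the fifth when $k=3$, but they found no failure for any other
$k$. We show that failures occur for every $k\ge2$, and determine exactly
when the numerical statement holds for all $q>0$.

\begin{theorem}\label{thm:steps}
Let $k\ge0$ and $u\ge1$ be integers. The sequence
$\bigl(\gauss{un+k}{k}_q\bigr)_{n\ge0}$ is infinitely log-concave for every
real $q>0$ if and only if $k\le1$ or $k\ge2u$. If $2\le k<2u$, then an entry
of one of its first $k+2$ iterates is negative for all sufficiently small
$q>0$.
\end{theorem}

We do not prove the coefficientwise conjecture in full. The next theorem
proves it for all but finitely many entries of each iterate. The cases
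$k\le2$ and $r\le1$ are covered by the results cited above.

\begin{theorem}\label{thm:coefficients}
Let $k\ge3$, $r\ge2$, and $a_n=\gauss{n+k}{k}_q$. For $n\ge r$, the $n-r+1$
consecutive coefficients at each end of the polynomial $(\LL^r\mathbf a)_n$
are positive. Moreover, there is an integer $n_0(k,r)$ such that all its
coefficients are nonnegative for $n\ge n_0(k,r)$.
\end{theorem}

To prove Theorem~\ref{thm:main}, we compare $\LL f$ with the transforms of the
functions obtained from $f$ by deleting a zero or adding a pole. One identity
determines, by induction, the signs of all these transforms at the zeros of
$\LL f$. Another expresses $(\LL f)(qt)$ as a weighted sum of them. At a zero
of $\LL f$, all terms of this sum have the same sign, and the separation of
the zeros follows.

Section~\ref{sec:reduction} derives these signs from the two identities, which
are proved in Section~\ref{sec:identities}. Section~\ref{sec:estimates} studies
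the iterates as polynomials in $q$. The main results are deduced in
Section~\ref{sec:proofs}.

\section{Reduction to two identities}\label{sec:reduction}

In this section and the next, fix $0<q<1$. Let $f(z)=\sum_{n\ge0}a_nz^n$ be
$q$-admissible of type $(m,d)$, and put
\[
 \ell=d-m\ge2,\qquad N=m+d-2=2m+\ell-2.
\]

\begin{lemma}\label{lem:shape}
We have $\LL f(t)=H_f(t)/(qt;q)_{2d-1}$, where $H_f$ is a polynomial of degree
$N$ with positive leading coefficient and $H_f(0)=1$.
\end{lemma}

\begin{proof}
For a polynomial $F(w)=\sum_jF_jw^j$, the rational function
$\sum_jF_j/(1-q^jz)$ has the expansions
\[
 \sum_{n\ge0}F(q^n)z^n\quad\text{at }0,\qquad
 -\sum_{n\ge1}F(q^{-n})z^{-n}\quad\text{at }\infty.
\]
By partial fractions, $f$ arises in this way from a real polynomial $F$ of
degree at most $d$. Since $f$ vanishes at infinity to order exactly $\ell+1$,
we have $F(q^{-n})=0$ for $1\le n\le\ell$ and $F(q^{-\ell-1})\ne0$.

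The polynomial $G(w)=F(w)^2-F(qw)F(w/q)$ involves only the powers
$w,\ldots,w^{2d-1}$. As $F(q^{-1})=0$, we have $(\LL\mathbf a)_n=G(q^n)$ for
all $n\ge0$, which gives the stated denominator. Since $\ell\ge2$, we also
have
\[
 G(q^{-n})=0\quad(1\le n\le\ell),\qquad
 G(q^{-\ell-1})=F(q^{-\ell-1})^2>0.
\]
Hence $\LL f(t)$ is asymptotic at infinity to a negative multiple of
$t^{-\ell-1}$. The denominator has degree $2d-1$ and negative leading
coefficient, so $H_f$ has degree $2d-2-\ell=N$ and positive leading
coefficient. Finally, $H_f(0)=a_0^2=1$.
\end{proof}

Define a second operator on power series by
\[
 \MM f(t)=\sum_{n\ge0}(a_{n-1}a_n-a_{n-2}a_{n+1})t^n.
\]
Since $a_n=F(q^n)$ for $n\ge-2$, this is a rational function with only positive
poles. Comparing coefficients gives, for every real $x$,
\begin{equation}\label{eq:factor}
 \LL\bigl((1+xz)f\bigr)(t)=(1+x^2t)\LL f(t)+x\MM f(t).
\end{equation}

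Put $x_0=-q^{d+1}$ and
\[
 f_i(z)=\frac{f(z)}{1+x_iz}\qquad(0\le i\le m).
\]
Then $f_0$ is $q$-admissible of type $(m,d+1)$, while $f_1,\ldots,f_m$ are
$q$-admissible of type $(m-1,d)$. As in the work on linear operators
\cite{Lamprecht,LR}, the separation of the zeros enters through the signs in
a partial fraction expansion. We have
\begin{equation}\label{eq:fractions}
 \frac{f(qz)}{f(z)}
 =\frac{1-z}{1-q^{d+1}z}\prod_{j=1}^m\frac{1+qx_jz}{1+x_jz}
 =q^{-\ell-1}+\sum_{i=0}^m\frac{c_i}{1+x_iz},
\end{equation}
where
\begin{align*}
 c_0&=(1-q^{-d-1})\prod_{j=1}^m\frac{1+q^{-d}x_j}{1+q^{-d-1}x_j},\\
 c_i&=\frac{(1-q)(x_i+1)}{x_i+q^{d+1}}
 \prod_{\substack{1\le j\le m\\ j\ne i}}\frac{x_i-qx_j}{x_i-x_j}
 \qquad(1\le i\le m).
\end{align*}
The numbers $x_i-qx_j$ and $x_i-x_j$ are both positive if $j>i$ and both
negative if $j<i$. Thus
\begin{equation}\label{eq:weights}
 c_0<0,\qquad c_i>0\quad(1\le i\le m),\qquad
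 \frac{c_i}{x_i}>0\quad(0\le i\le m).
\end{equation}

We postpone the proof of the next proposition to Section~\ref{sec:identities}.

\begin{proposition}\label{prop:identities}
With the notation above,
\begin{equation}\label{eq:first}
 (1+q)(\LL f)(qt)=(1+q^{-\ell})\LL f(t)
 +\sum_{i=0}^mc_i(q-x_i^2t)\LL f_i(t),
\end{equation}
and
\begin{multline}\label{eq:second}
 \sum_{i=0}^m\frac{c_i}{x_i}(q-x_i^2t)(q^2-x_i^2t)\LL f_i(t)\\
 =(q^{2-\ell}-1)\MM f(t)
 +\LL f(t)\sum_{i=0}^m\frac{c_i}{x_i}(q^3+x_i^2t).
\end{multline}
\end{proposition}

These identities determine all the signs that we need.

\begin{proposition}\label{prop:signs}
The polynomial $H_f$ has $N$ simple negative zeros
$\tau_N<\cdots<\tau_1<0$. For $1\le j\le N$, the following inequalities hold:
\begin{enumerate}
\item[\textup{(a)}] $(-1)^{j-1}\LL f_i(\tau_j)>0$ for $1\le i\le m$;
\item[\textup{(b)}] $(-1)^{j}\MM f(\tau_j)>0$, provided that $\ell\ge3$;
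\item[\textup{(c)}] $(-1)^{j}\LL f_0(\tau_j)>0$;
\item[\textup{(d)}] $(-1)^{j-1}H_f(q\tau_j)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $N$, over all $q$-admissible functions. There is nothing
to prove for $N=0$. Let $N\ge1$, so that $m\ge1$ or $\ell\ge3$.

We shall twice use the standard interlacing argument; see, for example,
\cite{LW}. Let $g$ be $q$-admissible with $\deg H_g=N-1$. By induction, $H_g$
has simple zeros $\sigma_{N-1}<\cdots<\sigma_1<0$. Suppose that
\begin{equation}\label{eq:alternate}
 (-1)^j\LL f(\sigma_j)>0\qquad(1\le j<N).
\end{equation}
Put $\sigma_0=0$ and $\sigma_N=-\infty$. The denominators in
Lemma~\ref{lem:shape} are positive on the negative axis, so $H_f$ has sign
$(-1)^j$ at $\sigma_j$ for $0\le j\le N$. Hence $H_f$ has one zero $\tau_j$ in
each interval $(\sigma_j,\sigma_{j-1})$. These are all its zeros, and
\begin{equation}\label{eq:converse}
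 (-1)^{j-1}\LL g(\tau_j)>0\qquad(1\le j\le N).
\end{equation}

Suppose that $m\ge1$, and take $g=f_i$ with $1\le i\le m$. Since
$d-(m-1)\ge3$, assertion (b) holds for $g$. By \eqref{eq:factor},
$\LL f(\sigma_j)=x_i\MM g(\sigma_j)$, which gives \eqref{eq:alternate}. Thus the
zeros of $H_f$ are simple and negative, and \eqref{eq:converse} is (a).

Suppose that $\ell\ge3$, and take $g=(1-q^dz)f$. This function is
$q$-admissible of type $(m,d-1)$, and $g_0=f$. Assertion (c) for $g$ is
therefore \eqref{eq:alternate}. Again the zeros of $H_f$ are simple and
negative. By \eqref{eq:factor}, $\LL g(\tau_j)=-q^d\MM f(\tau_j)$, so
\eqref{eq:converse} gives (b).

At least one of these two cases applies, so the assertion about the zeros and
assertions (a) and (b) are proved. Setting $t=\tau_j$ in \eqref{eq:second}, we
obtain
\begin{multline*}
 \frac{c_0}{x_0}(q-x_0^2\tau_j)(q^2-x_0^2\tau_j)\LL f_0(\tau_j)\\
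 =(q^{2-\ell}-1)\MM f(\tau_j)
 -\sum_{i=1}^m\frac{c_i}{x_i}(q-x_i^2\tau_j)(q^2-x_i^2\tau_j)\LL f_i(\tau_j).
\end{multline*}
The first term on the right vanishes if $\ell=2$, and has sign $(-1)^j$ if
$\ell\ge3$. By (a) and \eqref{eq:weights}, each of the other $m$ terms
contributes with sign $(-1)^j$. At least one term is nonzero, and the factor
multiplying $\LL f_0(\tau_j)$ is positive. This proves (c).

Finally, (a), (c), and \eqref{eq:weights} show that $c_i\LL f_i(\tau_j)$ has
sign $(-1)^{j-1}$ for every $0\le i\le m$. Setting $t=\tau_j$ in
\eqref{eq:first} proves (d).
\end{proof}

\section{Identities for the transforms}\label{sec:identities}

For a formal power series $S(y,z)$, denote its diagonal by
\[
 \DD[S](t)=\sum_{n\ge0}t^n\,[y^nz^n]S(y,z).
\]
The diagonal is unchanged when $y$ and $z$ are interchanged, and
\begin{equation}\label{eq:diagonal}
 \DD[yzS](t)=t\,\DD[S](t),\qquad \DD[S(qy,z)](t)=\DD[S](qt).
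\end{equation}
For a power series $g$ and a polynomial $P(y,z)$, put
\[
 \langle P\rangle_g=-\frac1{2t}\DD\bigl[(y-z)^2P(y,z)g(y)g(z)\bigr],
 \qquad
 \partial P=\frac{P(y,z)-P(z,y)}{y-z}.
\]
Expanding $(y-z)^2$ and $(y-z)^2(y+z)=y^3-y^2z-yz^2+z^3$, we find
\[
 \langle1\rangle_g=\LL g,\qquad
 \langle y+z\rangle_g=\MM g,\qquad
 \langle yzP\rangle_g=t\langle P\rangle_g.
\]
Averaging over the interchange of $y$ and $z$ gives
\begin{equation}\label{eq:symmetrize}
 -\frac1t\DD\bigl[(y-z)P(y,z)g(y)g(z)\bigr]=\langle\partial P\rangle_g.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:identities}]
For two choices of $P$, we evaluate
\[
 I_P=-\frac1t\DD\bigl[(y-z)P(y,z)f(qy)f(z)\bigr]
\]
in two ways. By \eqref{eq:fractions},
\[
 f(qy)=q^{-\ell-1}f(y)+\sum_{i=0}^mc_if_i(y),\qquad
 \sum_{i=0}^mc_i=1-q^{-\ell-1}.
\]
Writing $f(z)=(1+x_iz)f_i(z)$ in the $i$th term and applying
\eqref{eq:symmetrize}, we obtain
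\begin{equation}\label{eq:expansion}
 I_P=q^{-\ell-1}\langle\partial P\rangle_f
 +\sum_{i=0}^mc_i\bigl\langle\partial((1+x_iz)P)\bigr\rangle_{f_i}.
\end{equation}
Put $\pi_i=(1+x_iy)(1+x_iz)$. Then $\langle\pi_iR\rangle_{f_i}=\langle R\rangle_f$
for every polynomial $R$.

First take $P=qy-z$. We have $\partial P=1+q$ and
\[
 \partial((1+x_iz)P)=1+q+x_i(y+z)=\pi_i+q-x_i^2yz.
\]
Since $(1+q)q^{-\ell-1}+\sum_ic_i=1+q^{-\ell}$, the right-hand side of
\eqref{eq:expansion} equals that of \eqref{eq:first}. On the other hand,
$(y-z)Pf(qy)f(z)=S(qy,z)$, where
\[
 S(y,z)=(y-z)(y/q-z)f(y)f(z).
\]
By \eqref{eq:symmetrize}, $\DD[S](t)=-t(1+1/q)\LL f(t)$. Hence
\eqref{eq:diagonal} gives $I_P=(1+q)(\LL f)(qt)$, and \eqref{eq:first} follows.

Next take $P=(qy-z)(q^2y-z)$. Now $(y-z)Pf(qy)f(z)=S(qy,z)$, where
\[
 S(y,z)=q^{-1}(y-z)(y-qz)(qy-z)f(y)f(z).
\]
This series is antisymmetric, so $I_P=0$. We have $\partial P=(q^3-1)(y+z)$ and
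\begin{align*}
 \partial((1+x_iz)P)
 &=(q^3-1)(y+z)+x_i(1+q+q^2+q^3)yz-x_i(y+z)^2\\
 &=\pi_i\left(\frac{q^3+x_i^2yz}{x_i}-y-z\right)
 -\frac{(q-x_i^2yz)(q^2-x_i^2yz)}{x_i}.
\end{align*}
Substitute these expressions into \eqref{eq:expansion}. The coefficient of
$\MM f$ is
\[
 q^{-\ell-1}(q^3-1)-\sum_{i=0}^mc_i=q^{2-\ell}-1,
\]
and the equation $I_P=0$ becomes \eqref{eq:second}.
\end{proof}

\section{Estimates for the coefficients in \texorpdfstring{$q$}{q}}
\label{sec:estimates}

In this section $q$ is a variable. Fix integers $k\ge2$ and $u\ge1$, and put
\[
 Q=q^u,\qquad \ell=\lfloor k/u\rfloor,\qquad
 a_n=\gauss{un+k}{k}_q,\qquad a_n^{(r)}=(\LL^r\mathbf a)_n.
\]
As before, these sequences vanish at negative indices. We write $\ord$ for the
order of a rational function at $q=0$, with $\ord0=\infty$.

\subsection{Interpolating polynomials}

Define polynomials in $w$ by
\[
 F_0(w)=\frac{(qw;q)_k}{(q;q)_k},\qquad
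 F_{r+1}(w)=\frac{F_r(w)^2-F_r(Qw)F_r(w/Q)}{w}.
\]
Since $a_n=F_0(Q^n)$ for $n\ge-\ell$, induction gives
\begin{equation}\label{eq:interpolate}
 a_n^{(r)}=Q^{(2^r-1)n}F_r(Q^n)\qquad(n\ge r-\ell).
\end{equation}
If $\ell\ge2$, this holds for all $n\ge-\ell$, because
$F_r(Q^{-\ell})=F_r(Q^{1-\ell})=0$ implies $F_{r+1}(Q^{-\ell})=0$.

Put $d_r=2^r(k-2)+2$ and write $F_r(w)=\sum_{j=0}^{d_r}(-1)^jg_{r,j}w^j$. The
$q$-binomial theorem and the recurrence for $F_r$ give
\begin{equation}\label{eq:g}
 g_{0,j}=\frac{q^{j(j+1)/2}}{(q;q)_j(q;q)_{k-j}},\qquad
 g_{r+1,p}=\sum_{\substack{0\le i<j\le d_r\\ i+j=p+1}}
 Q^{i-j}(1-Q^{j-i})^2g_{r,i}g_{r,j}.
\end{equation}
Every $g_{r,j}$ is therefore positive for $0<q<1$, and the lowest terms in the
last sum cannot cancel. Define the slopes
\[
 s_{r,j}=\ord g_{r,j}-\ord g_{r,j-1}\quad(1\le j\le d_r),
 \qquad s_r=s_{r,1}.
\]

\begin{lemma}\label{lem:slopes}
For all $r\ge0$, the slopes $s_{r,j}$ are nondecreasing in $j$, and
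$s_{r+1}\ge s_r-u$. If $k<2u$, then
\[
 s_r=r+1-ru\quad(0\le r<k),\qquad s_k\ge2u+1-ku.
\]
\end{lemma}

\begin{proof}
We show by induction that $0\le s_{r,j+1}-s_{r,j}\le2u$, and that the slopes at
level $r+1$ are the increasing rearrangement of the two lists
\begin{equation}\label{eq:lists}
 (s_{r,j}-u)_{2\le j\le d_r},\qquad (s_{r,i}+u)_{1\le i<d_r}.
\end{equation}
The inequalities hold for $r=0$, since $s_{0,j}=j$. Assume them at level $r$.

The order of the term $(i,j)$ in \eqref{eq:g} equals $\ord g_{r+1,0}$ plus the
sum of the first $j-1$ entries of the first list and the first $i$ entries of
the second. These are $p$ entries in all. Merge the lists in increasing order,
breaking ties in favor of the first list. Then $s_{r,i+1}-u$ precedes
$s_{r,i}+u$, so the first $p$ entries of the merged list correspond to a pair
with $i<j$. Thus $\ord g_{r+1,p}-\ord g_{r+1,0}$ is the sum of the $p$ smallest
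entries, which identifies the new slopes. Both lists have gaps at most $2u$,
and their first entries differ by at most $2u$. The merged list therefore has
gaps at most $2u$, and the induction is complete. In particular,
$s_{r+1}=s_{r,2}-u\ge s_r-u$.

Now consider the shifted slopes $s_{r,j}+ru$, which are $1,\ldots,k$ at level
$0$. By \eqref{eq:lists}, each step deletes the least of them and adds entries
that are at least $2u+1$. If $k<2u$ and $r\le k$, the shifted slopes at level
$r$ that do not exceed $2u$ are therefore exactly $r+1,\ldots,k$.
\end{proof}

It follows from the lemma that, whenever $s_r+un>0$,
\begin{equation}\label{eq:dominant}
 \ord\bigl(F_r(Q^n)-g_{r,0}\bigr)\ge\ord g_{r,0}+s_r+un.
\end{equation}

\subsection{A negative lowest coefficient}

\begin{proposition}\label{prop:negative}
If $2\le k<2u$, then some $a_n^{(r)}$ with $r\le k+2$ has a negative lowest
nonzero coefficient.
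\end{proposition}

\begin{proof}
Suppose not. Then each $a_n^{(r)}$ with $r\le k+2$ is nonnegative for small
$q>0$. For $r\le k+1$, both $a_{n-1}^{(r)}a_{n+1}^{(r)}$ and $a_n^{(r+1)}$ then
lie between $0$ and $(a_n^{(r)})^2$. Hence
\begin{equation}\label{eq:convex}
 \ord a_{n-1}^{(r)}+\ord a_{n+1}^{(r)}\ge2\ord a_n^{(r)},\qquad
 \ord a_n^{(r+1)}\ge2\ord a_n^{(r)}.
\end{equation}
Put
\[
 \lambda_r(n)=u(2^r-1)n+\ord g_{r,0},\qquad
 e_{r,n}=\ord a_n^{(r)}-\lambda_r(n).
\]
By \eqref{eq:g}, $\lambda_{r+1}(n)=2\lambda_r(n)+s_r+u(n-1)$. By
\eqref{eq:interpolate} and \eqref{eq:dominant},
\begin{equation}\label{eq:tail}
 e_{r,n}=0\qquad\text{if } n\ge r-\ell\text{ and } s_r+un>0.
\end{equation}
Let $p_r$ be the least integer such that $e_{r,n}=0$ for all $n\ge p_r$. We have
$p_r\ge0$, since $e_{r,-1}=\infty$. The first inequality in \eqref{eq:convex}
at $n=p_r$, together with the minimality of $p_r$, gives
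\begin{equation}\label{eq:excess}
 e_{r,p_r-1}>0\qquad(0\le r\le k+1).
\end{equation}

Let $r\le k$, and put $\omega_r=s_r+u(p_r-1)$. By \eqref{eq:excess}, the order
of $a_{p_r}^{(r+1)}$ is exactly $2\lambda_r(p_r)$. Using also the second
inequality in \eqref{eq:convex} at $n=p_r-1$, we obtain
\[
 e_{r+1,p_r}=-\omega_r,\qquad e_{r+1,p_r-1}>u-\omega_r.
\]
Thus $p_{r+1}\ge p_r+1$ if $\omega_r\ne0$, and $p_{r+1}\ge p_r$ if $\omega_r=0$.
For $r<k$, Lemma~\ref{lem:slopes} gives $\omega_r\equiv r+1\pmod u$, so at most
$\ell$ of these numbers vanish. Consequently $p_k\ge k-\ell$. Since $\ell\le1$,
\[
 \omega_k\ge2u+1-ku+u(k-\ell-1)\ge1,
\]
and hence $e_{k+1,p_k}<0$. For $n>p_k$, we have $n\ge k+1-\ell$ and
$s_{k+1}+un\ge\omega_k+u>0$, so $e_{k+1,n}=0$ by \eqref{eq:tail}. Therefore
$p_{k+1}=p_k+1$, which contradicts \eqref{eq:excess} for $r=k+1$.
\end{proof}

\subsection{Positive coefficients in the columns}

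For the rest of this section, let $u=1$ and $k\ge3$. Then
\eqref{eq:interpolate} holds for all $n\ge0$. In particular, $F_r(q^n)$ is a
Laurent polynomial in $q$, and $F_r(1)=1$.

\begin{lemma}\label{lem:low}
For $r\ge2$, the coefficient of $q^p$ in the Laurent expansion of $g_{r,0}$ at
$q=0$ is positive for every $p\ge\ord g_{r,0}$.
\end{lemma}

\begin{proof}
Apply the recurrence for $F_r$ twice, extracting common factors and using
\[
 (1-q^iw)(1-q^{k+1-i}w)-(1-w)(1-q^{k+1}w)=w(1-q^i)(1-q^{k+1-i})
\]
for $i=1,2$. With the normalization $F_r(1)=1$, this gives
\[
 F_1(w)=\frac{(qw;q)_{k-1}(q^2w;q)_{k-1}}{(q;q)_{k-1}(q^2;q)_{k-1}},\qquad
 F_2(w)=F_1(w)\frac{(qw;q)_{k-2}(q^3w;q)_{k-2}}{(q;q)_{k-2}(q^3;q)_{k-2}}.
\]
Put $\tilde g_{r,j}=(1-q)^2g_{r,j}$. Since $k\ge3$, the denominator of $F_2$
contains the factor $1-q$ twice. Expanding $(1-q)^2F_2(-w)$, we see that every
$\tilde g_{2,j}$ has nonnegative coefficients. By \eqref{eq:g},
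\[
 \tilde g_{r+1,p}=\sum_{\substack{0\le i<j\le d_r\\ i+j=p+1}}
 q^{i-j}(1+q+\cdots+q^{j-i-1})^2\,\tilde g_{r,i}\tilde g_{r,j},
\]
so the same is true at every level $r\ge2$. Multiplying the nonzero series
$\tilde g_{r,0}$ by $(1-q)^{-2}$ proves the lemma.
\end{proof}

The middle coefficients are governed by
\[
 B_d(x)=\frac1{(d-1)!}\sum_{j=0}^d(-1)^j\binom dj(x-j)_+^{d-1},
 \qquad x_+=\max(x,0).
\]
This is the density of a sum of $d$ independent uniform variables on $[0,1]$.
For $d\ge2$, it is Lipschitz continuous, positive on $(0,d)$, and zero
elsewhere.

\begin{lemma}\label{lem:middle}
Fix $r\ge0$ and put $d=d_r$. There is a constant $C>0$ such that, as
$n\to\infty$,
\[
 [q^p]F_r(q^n)=Cn^{d-1}B_d(p/n)+O(n^{d-2})
\]
uniformly in $p\in\mathbb Z$. Both $C$ and the implied constant depend only on
$k$ and $r$.
\end{lemma}

\begin{proof}
We first recall the corresponding estimate for a Gaussian coefficient; compare
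\cite{SZ}. By the $q$-binomial theorem,
\[
 \gauss{n+d}{d}_q=\sum_{j=0}^d(-1)^j
 \frac{q^{jn+j(j+1)/2}}{(q;q)_j(q;q)_{d-j}}.
\]
The function $1/((q;q)_j(q;q)_{d-j})$ is asymptotic to $(1-q)^{-d}/(j!(d-j)!)$
at $q=1$. Its other poles are roots of unity and have order less than $d$.
Partial fractions therefore give
\begin{equation}\label{eq:spline}
 [q^p]\gauss{n+d}{d}_q=\frac{n^{d-1}}{d!}B_d(p/n)+O(n^{d-2})
\end{equation}
uniformly for $0\le p\le dn$. For other $p$, the coefficient and the main term
both vanish.

Since $F_r$ has degree $d$, the series $(z;q)_{d+1}\sum_{n\ge0}F_r(q^n)z^n$ is a
polynomial $\sum_{j=0}^dh_j(q)z^j$. Its coefficients $h_j$ are Laurent
polynomials in $q$, and \eqref{eq:column} gives
\begin{equation}\label{eq:h}
 F_r(q^n)=\sum_{j=0}^dh_j(q)\gauss{n-j+d}{d}_q\qquad(n\ge d).
\end{equation}
If a polynomial $A(n)$ has leading term $cn^e$ with $e\ge1$, then
$A(n)^2-A(n-1)A(n+1)$ has leading term $ec^2n^{2e-2}$. At $q=1$ we thus have
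$a_n^{(r)}\sim Cn^d$ for some $C>0$, and \eqref{eq:h} yields
$\sum_jh_j(1)=d!\,C$.

Now apply \eqref{eq:spline} to each term of \eqref{eq:h}. The $h_j$ do not
depend on $n$, so $n$ and $p$ are shifted by bounded amounts. As $B_d$ is
Lipschitz and compactly supported, these shifts change the main term by
$O(n^{d-2})$. The lemma follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau_N<\cdots<\tau_1<0$ be the zeros of $H_f$, and put
$\tau_{N+1}=-\infty$. By Proposition~\ref{prop:signs}(d) and
Lemma~\ref{lem:shape}, $H_f$ has sign $(-1)^{j-1}$ at $q\tau_j$ for
$1\le j\le N+1$. Each of the $N$ disjoint intervals $(q\tau_{j+1},q\tau_j)$
thus contains a zero of $H_f$, which must be $\tau_j$. Hence
$|\tau_j|<q|\tau_{j+1}|$ for $1\le j<N$. With $x_j'=1/(q|\tau_j|)$, we obtain
\[
 (\LL f)(z/q)=\frac{(1+x_1'z)\cdots(1+x_N'z)}{(z;q)_{2d-1}},
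 \qquad x_{j+1}'<qx_j'.
\]
Since $N=m+d-2\le2d-4$, this function is $q$-admissible of type $(N,2d-2)$.
\end{proof}

To produce further $q$-admissible functions, we use a variant of the
$q$-analogue of Laguerre's theorem in \cite{Lamprecht}.

\begin{lemma}\label{lem:multiply}
Let $f(z)=\sum_na_nz^n$ be $q$-admissible of type $(m,d)$, and let
$q^{d-m+1}<c<1$. Then $(1-c)^{-1}\sum_n(1-cq^n)a_nz^n$ is $q$-admissible of type
$(m+1,d+1)$.
\end{lemma}

\begin{proof}
Let $h$ be the numerator in \eqref{eq:admissible}. Then
\[
 f(z)-cf(qz)=\frac{K(z)}{(z;q)_{d+2}},\qquad
 K(z)=(1-q^{d+1}z)h(z)-c(1-z)h(qz).
\]
We have $K(0)=1-c>0$, and the coefficient of $z^{m+1}$ in $K$ is
$x_1\cdots x_m(cq^m-q^{d+1})>0$. Put $\rho_i=-1/x_i$, so that
\[
 0>\rho_1>\rho_1/q>\rho_2>\cdots>\rho_m>\rho_m/q.
\]
Then $h(q\rho_i)$ has sign $(-1)^{i-1}$ and $h(\rho_i/q)$ has sign $(-1)^i$.
Hence $K$ has sign $(-1)^i$ at both $\rho_i$ and $\rho_i/q$. With $\rho_0=0$ and
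$\rho_{m+1}=-\infty$, it has one zero in each interval $(\rho_{i+1},\rho_i/q)$,
$0\le i\le m$. Consecutive zeros lie on opposite sides of an interval
$[\rho_i/q,\rho_i]$, so their ratio exceeds $1/q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:columns}]
If $b_n=AB^na_n$ with $A,B>0$, then
\begin{equation}\label{eq:scaling}
 (\LL^r\mathbf b)_n=A^{2^r}B^{2^rn}(\LL^r\mathbf a)_n.
\end{equation}
By Theorem~\ref{thm:main}, every iterate of a $q$-admissible function is
therefore $q$-admissible after a positive rescaling of the variable. In
particular, it generates a PF sequence.

Let $0<q<1$. For $k\ge2$, the function \eqref{eq:column} is $q$-admissible of
type $(0,k)$. For $k\le1$, every iterate with $r\ge1$ is $(q^n)_{n\ge0}$ or
$(1,0,0,\ldots)$. This proves the assertion about the columns.

The partition $\lambda=(1)$ gives the column $k=1$. For any other $\lambda$, put
$\ell=\lambda_1+l-1\ge2$. By the hook-content formula
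\cite[Theorem~7.21.2]{Stanley}, $s_\lambda(1,q,\ldots,q^{n+l-1})$ is a positive
constant times
\[
 \prod_{(i,j)\in\lambda}(1-q^{l+j-i}q^n).
\]
The set of exponents $l+j-i$ is $\{1,\ldots,\ell\}$. One factor for each exponent
gives a constant multiple of $\gauss{n+\ell}{\ell}_q$. We insert the remaining
factors one at a time by Lemma~\ref{lem:multiply}, which leaves $d-m=\ell$
unchanged. The generating function is thus a positive multiple of a
$q$-admissible function.

Replacing $q$ by $1/q$ multiplies each of these sequences by a factor $AB^n$, so
\eqref{eq:scaling} settles the case $q>1$. The case $q=1$ follows by continuity
of the minors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
The case $2\le k<2u$ is Proposition~\ref{prop:negative}, and the case $k=0$ is
trivial. For $k=1$, put $b=1+q+\cdots+q^{u-1}$. The first iterate has entries $1$
at $n=0$ and $b^2q^{1+u(n-1)}$ at $n\ge1$. The second is
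\[
 \bigl(1,\ q^2b^2(b^2-q^{u-1}),\ 0,\ 0,\ldots\bigr).
\]
This sequence is nonnegative, and further iteration only squares its entries.

Let $k\ge2u$. As in the preceding proof, we may assume that $0<q<1$. Put $Q=q^u$
and $\ell=\lfloor k/u\rfloor\ge2$. Then
\[
 \gauss{un+k}{k}_q=\gauss{n+\ell}{\ell}_Q
 \prod_{\substack{1\le i\le k\\ u\nmid i}}\frac{1-q^iQ^n}{1-q^i}.
\]
Every $i$ in the product satisfies $Q^{\ell+1}<q^i<1$. By
Lemma~\ref{lem:multiply}, the generating function is $Q$-admissible, and
Theorem~\ref{thm:main} with \eqref{eq:scaling} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficients}]
Use the notation of Section~\ref{sec:estimates} with $u=1$, and put $d=d_r$ and
$\gamma=\ord g_{r,0}$. By \eqref{eq:interpolate}, it suffices to consider
$F_r(q^n)$. The symmetry $a_n(q)=q^{kn}a_n(1/q)$ implies
$a_n^{(r)}(q)=q^{2^rkn}a_n^{(r)}(1/q)$. Since $2^rk-2(2^r-1)=d$, we have
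\begin{equation}\label{eq:palindrome}
 [q^p]F_r(q^n)=[q^{dn-p}]F_r(q^n).
\end{equation}

Let $n\ge r$. Lemma~\ref{lem:slopes} gives $s_r\ge1-r$. By \eqref{eq:dominant},
the coefficients of $q^p$ in $F_r(q^n)$ and $g_{r,0}$ agree for
$p\le\gamma+n-r$. They vanish for $p<\gamma$, and by Lemma~\ref{lem:low} they
are positive for $\gamma\le p\le\gamma+n-r$. Together with
\eqref{eq:palindrome}, this proves the first assertion.

For large $n$ we have $\gamma+n-r\ge n/2$, so only the range
$n/2\le p\le(d-\frac12)n$ remains. The function $B_d$ has a positive minimum on
$[\frac12,d-\frac12]$. By Lemma~\ref{lem:middle}, all coefficients in this range
are positive once $n$ is large enough in terms of $k$ and $r$.
\end{proof}

\end{document}
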